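\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{An elementary proof of uniqueness for nonlinear Fokker-Planck
equations with general diffusion terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbu, Li and R\"ockner that a bounded,
integrable distributional solution to
\[
u_t-\sum_{i,j=1}^d D^2_{ij}\big(a_{ij}(x)\beta(x,u)\big)+\dv\big(b(x,u)u\big)=0
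\quad\text{in }(0,T)\times\R^d
\]
is determined by its initial value. The proof is one $L^2$ estimate for the time
integral of the mollified flux. It uses integration by parts and Young's
inequalities, and needs no resolvent, elliptic regularity, kernel bounds or
negative Sobolev spaces. It also gives uniqueness for the linearized equation.
The $H^{-1}$ assumption of the original theorem is not needed, and the
coefficients $a_{ij}$ may be Lipschitz instead of smooth. With a weight in the
same estimate, the integrability assumption can be dropped as well.
\end{abstract}

\section{Introduction}
Let $d\geqslant1$, $T>0$ and $Q=(0,T)\times\R^d$. The subject of this paper is the
nonlinear Fokker-Planck equation (NFPE)
\begin{equation}\label{nfpe}
u_t-\sum_{i,j=1}^d D^2_{ij}\big(a_{ij}(x)\beta(x,u)\big)+\dv\big(b(x,u)u\big)=0
\quad\text{in }Q.
\end{equation}
We work under the assumptions of V.~Barbu, Y.~Li and M.~R\"ockner \cite{BLR}.

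\medskip\noindent\textbf{Hypothesis (I)}
\begin{itemize}
\item[(i)] $\beta\in C^1(\R^d\times\R)$ and $\beta(\cdot,0)=0$. The derivative
$\beta_r$ in the last variable is nonnegative, and is bounded on
$\R^d\times[-N,N]$ for each $N>0$.
\item[(ii)] The matrix $a=(a_{ij})$ is symmetric, its entries are smooth and
bounded with bounded gradients, and $a(x)\geqslant\gamma I$ for all $x$, where
$\gamma>0$.
\item[(iii)] $b:\R^d\times\R\to\R^d$ is bounded, continuous, and $C^1$ in the last
variable.
\item[(iv)] For each $N>0$ there is $\alpha_N>0$ such that, for $x\in\R^d$ and
$|r_1|,|r_2|\leqslant N$,
\[
|b(x,r_1)r_1-b(x,r_2)r_2|\leqslant\alpha_N|\beta(x,r_1)-\beta(x,r_2)|.
\]
\end{itemize}

\begin{remark}
By (ii), there is $\Lambda<\infty$ such that, in operator norm,
\begin{equation}\label{lip}
\|a(x)-a(y)\|\leqslant\Lambda|x-y|,\qquad x,y\in\R^d.
\end{equation}
No further smoothness of $a$ is used below, and $\beta$, $b$ need only be
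measurable in $x$. The equation may degenerate, since $\beta_r$ may vanish.
\end{remark}

Equation \eqref{nfpe} governs the densities $u(t,\cdot)$ of a solution $X(t)$ to the
McKean-Vlasov SDE
\begin{equation}\label{sde}
dX(t)=b\big(X(t),u(t,X(t))\big)dt
+\sqrt{2\Phi\big(X(t),u(t,X(t))\big)}\,\sigma(X(t))\,dW(t),
\end{equation}
where $\sigma\sigma^T=a$, $\Phi(x,r)=\beta(x,r)/r$ for $r\ne0$, and
$\Phi(x,0)=\beta_r(x,0)$; see \cite{BR20,BLR}. It\^o's formula yields \eqref{nfpe}
only in the sense of distributions. For this application one therefore needs a
uniqueness theorem that assumes no spatial derivatives of $u$ or $\beta(x,u)$.

For $u_t=\Delta\beta(u)$, such a theorem is due to H.~Brezis and M.G.~Crandall
\cite{BC}. They study $((\varepsilon-\Delta)^{-1}z,z)_2$ as $\varepsilon\to0$, where
$z$ is the difference of two solutions. Related results for linear equations with
measurable coefficients are in \cite{BRR,BeR}. For $a=I$, V.~Barbu and M.~R\"ockner
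included a drift, first in the nondegenerate case \cite{BR21}, where the main
estimate is in the $H^{-1}$ norm, and then in the degenerate case \cite{BR23}, under
a condition of type (iv). The case of a variable matrix is the main theorem of
\cite{BLR} (Theorem 3.3 there). Its proof replaces $\Delta$ by
$L=\dv(a\nabla\,\cdot\,)$. It uses $H^2$ regularity for $(\varepsilon-L)^{-1}$,
interpolation to handle the initial value, pointwise bounds on the resolvent
kernel, and convergence of a commutator in $H^{-2}$, with a mollification
parameter chosen in terms of $\varepsilon$.

Our contribution is a proof of this theorem that needs none of these steps; see
Theorem \ref{main} and Corollary \ref{cor}. The equation itself says that the
mollification of $z$ is the divergence of an explicit vector field $J$, the time
integral of the mollified flux. We differentiate $\int a^{-1}J\cdot J\,dx$ in time.
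The error from commuting $a$ with the mollifier obeys the same $L^2$ bound as the
drift and is absorbed together with it, so its convergence is never needed. The
argument also proves linearized uniqueness (Theorem \ref{lin}) and extends to
solutions that are only bounded (Theorem \ref{bounded}).

The ingredients have earlier sources. The reduction to the inequalities
\eqref{structure} is taken from \cite{BR23,BLR}. Proving uniqueness by integrating
in time goes back to O.A.~Oleinik; see \cite[Chapter 5]{V}. Time-integrated fluxes
are used as unknowns and as test functions in the analysis of mixed finite elements
for degenerate parabolic equations; see T.~Arbogast, M.F.~Wheeler and N.-Y.~Zhang
\cite{AWZ} and F.A.~Radu, I.S.~Pop and P.~Knabner \cite{RPK}. The commutator bound is
the easy half of K.O.~Friedrichs' lemma \cite{F}. What we add is that the flux
estimate and this bound together handle distributional solutions to \eqref{nfpe},
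whose flux is not known to be a function. No result from these works is assumed
in our proofs.

\medskip\noindent\textbf{Notation.}
We write $L^p=L^p(\R^d)$ and $H^k=H^k(\R^d)$, for scalar and vector-valued functions
alike. The norm of $L^p$ is $|\cdot|_p$ and the inner product of $L^2$ is
$(\cdot,\cdot)_2$. The operators $D_i$, $D^2_{ij}$, $\nabla$, $\dv$ and the
convolution $*$ act on the space variable. Smooth compactly supported functions
are denoted by $C_0^\infty$.

\medskip
Section 2 fixes the notion of solution and the mollifier. The main theorem is
proved in Section 3, and Section 4 treats the linearized equation. The Appendix
contains the extension to bounded solutions, which is not used elsewhere.

\section{Preliminaries}
All solutions in this paper are bounded, so the integrals below exist.

\begin{definition}[distributional solution]
Let $u\in L^\infty(Q)$ and $u_0\in L^1_{\rm loc}(\R^d)$. We call $u$ a distributional
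solution to \eqref{nfpe} \emph{with initial value} $u_0$ if
\begin{equation}\label{weak}
\int_Q\Big(u\psi_t+\sum_{i,j=1}^d a_{ij}\beta(x,u)D^2_{ij}\psi
+u\,b(x,u)\cdot\nabla\psi\Big)dx\,dt=-\int_{\R^d}u_0\,\psi(0,\cdot)\,dx
\end{equation}
for all $\psi\in C_0^\infty([0,T)\times\R^d)$. We call $u$ a distributional solution
\emph{in $Q$} if the left-hand side vanishes for all $\psi\in C_0^\infty(Q)$.
\end{definition}

Fix a nonnegative $\theta\in C_0^\infty(\R^d)$ with integral one, supported in the
unit ball. For $0<\delta<1$, put
\[
\theta^\delta(y)=\delta^{-d}\theta(y/\delta),\qquad f_\delta=\theta^\delta*f.
\]
The rescaling $k^\delta$ of any $k\in L^1$ is defined in the same way. Young's
convolution inequality gives $|k^\delta*f|_2\leqslant|k|_1|f|_2$. The map
$f\mapsto f_\delta$ is bounded from $L^2$ to $H^2$ for fixed $\delta$, and
$f_\delta\to f$ in $L^2(Q)$ as $\delta\to0$ whenever $f\in L^2(Q)$.

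\section{Uniqueness of distributional solutions to NFPEs}
Since $L^1(Q)\cap L^\infty(Q)\subset L^2(Q)$, the next statement contains
\cite[Theorem 3.3]{BLR}, which assumes $u_1,u_2\in L^1(Q)\cap L^\infty(Q)$ and, in
addition, $u_1-u_2\in L^\infty(0,T;H^{-1})$.

\begin{theorem}\label{main}
Under Hypothesis {\rm(I)}, let $u_1,u_2\in L^\infty(Q)$ be distributional solutions
to \eqref{nfpe} in $Q$. If $u_1-u_2\in L^2(Q)$ and
\begin{equation}\label{initial}
\lim_{t\to0}\,\esssup_{s\in(0,t)}\big|(u_1(s)-u_2(s),\varphi)_2\big|=0
\quad\text{for all }\varphi\in C_0^\infty(\R^d),
\end{equation}
then $u_1=u_2$ a.e.\ in $Q$.
\end{theorem}

\noindent\textbf{Proof.} Put
\[
z=u_1-u_2,\qquad w=\beta(x,u_1)-\beta(x,u_2),\qquad
\zeta=b(x,u_1)u_1-b(x,u_2)u_2.
\]
As $u_1,u_2$ are bounded, (i) and (iv) give constants $M,\alpha>0$ with
\begin{equation}\label{structure}
w^2\leqslant Mzw,\qquad|\zeta|\leqslant\alpha|w|\qquad\text{a.e.\ in }Q.
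\end{equation}
In particular $|w|\leqslant M|z|$, so $w,\zeta\in L^2(Q)$. For each
$\varphi\in C_0^\infty(\R^d)$ and a.e.\ $t$,
\begin{equation}\label{integrated}
(z(t),\varphi)_2=\int_0^t\!\int_{\R^d}\Big(\sum_{i,j=1}^d a_{ij}w\,D^2_{ij}\varphi
+\zeta\cdot\nabla\varphi\Big)dx\,ds.
\end{equation}
Indeed, the two sides have the same distributional derivative in $t$ by
\eqref{nfpe}. They thus differ by a constant, which is zero by \eqref{initial}.

For fixed $\delta$, define the mollified flux $q=(q^1,\dots,q^d)$ and its time
integral by
\[
q^i=\sum_{j=1}^d D_j(a_{ij}w)_\delta-\zeta^i_\delta,\qquad J(t)=\int_0^tq(s)\,ds.
\]
Then $q\in L^2(0,T;H^1)$, so $J:[0,T]\to H^1$ is absolutely continuous with $J'=q$.
The choice $\varphi=\theta^\delta(x-\cdot)$ in \eqref{integrated} and Fubini's theorem
give
\begin{equation}\label{div}
z_\delta=\dv J\quad\text{a.e.\ in }Q.
\end{equation}

\begin{claim}\label{c1}
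The remainder $R=q-a\nabla w_\delta$ satisfies $|R(t)|_2\leqslant C|w(t)|_2$ for
a.e.\ $t$, with $C>0$ independent of $\delta$ and $t$.
\end{claim}
\begin{proof}
Writing out the convolutions, we have
\[
R(t,x)=\int_{\R^d}w(t,x-y)\big(a(x-y)-a(x)\big)\nabla\theta^\delta(y)\,dy
-\zeta_\delta(t,x).
\]
Hence, by \eqref{lip} and \eqref{structure},
\begin{equation}\label{pointwise}
|R|\leqslant k^\delta*|w|,\qquad\text{where }
k(y)=\Lambda|y|\,|\nabla\theta(y)|+\alpha\theta(y).
\end{equation}
The claim follows with $C=|k|_1$.
\end{proof}

\begin{claim}\label{c2}
For every $\lambda>0$,
\begin{equation}\label{energy}
2\int_0^Te^{-\lambda t}(z_\delta,w_\delta)_2\,dt
\leqslant\frac{C^2}{\lambda\gamma}\int_0^Te^{-\lambda t}|w|_2^2\,dt.
\end{equation}
\end{claim}
\begin{proof}
The function $h(t)=(a^{-1}J(t),J(t))_2$ is absolutely continuous and nonnegative,
and $h(0)=0$. Since $a$ is symmetric and $J'=a\nabla w_\delta+R$, for a.e.\ $t$,
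\begin{equation}\label{derivative}
h'=2(J,\nabla w_\delta)_2+2(a^{-1}J,R)_2 .
\end{equation}
Both $J(t)$ and $w_\delta(t)$ lie in $H^1$, so by \eqref{div} the first term equals
$-2(z_\delta,w_\delta)_2$. The second is at most
$\lambda h+\lambda^{-1}(a^{-1}R,R)_2$, because $a^{-1}$ is positive definite. From
$a^{-1}\leqslant\gamma^{-1}I$ and Claim \ref{c1} we obtain
\[
h'-\lambda h+2(z_\delta,w_\delta)_2\leqslant\frac{C^2}{\lambda\gamma}|w|_2^2 .
\]
Multiply by $e^{-\lambda t}$, integrate over $(0,T)$, and drop the term
$e^{-\lambda T}h(T)\geqslant0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.}
Take $\lambda=MC^2/\gamma$ and let $\delta\to0$ in \eqref{energy}. Together with
\eqref{structure}, this gives
\[
\frac2M\int_0^Te^{-\lambda t}|w|_2^2\,dt
\leqslant2\int_0^Te^{-\lambda t}(z,w)_2\,dt
\leqslant\frac1M\int_0^Te^{-\lambda t}|w|_2^2\,dt<\infty.
\]
So $w=0$, and then $\zeta=0$ by \eqref{structure}. Thus $J=0$, and \eqref{div} shows
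that $z_\delta=0$ for every $\delta$. Hence $z=0$.\hfill$\square$

\medskip
The following consequence contains \cite[Corollary 3.1]{BLR}. It needs no sign
condition, and its proof does not involve conservation of mass or narrow
continuity.

\begin{corollary}\label{cor}
Under Hypothesis {\rm(I)}, equation \eqref{nfpe} has at most one distributional
solution in $L^1(Q)\cap L^\infty(Q)$ with a given initial value $u_0$.
\end{corollary}
\begin{proof}
Let $u_1,u_2$ be two such solutions and let $\varphi\in C_0^\infty(\R^d)$. As above,
$(z(t),\varphi)_2=c+G(t)$ for a.e.\ $t$, where $c$ is a constant and $G(t)$ is the
right-hand side of \eqref{integrated}. Choose $\eta\in C_0^\infty([0,T))$ with
$\eta(0)=1$, and subtract the two identities \eqref{weak} for
$\psi=\eta(t)\varphi(x)$. This yields
\[
0=\int_0^T\big(\eta'(c+G)+\eta G'\big)dt=-c.
\]
Since $G(t)\to0$ as $t\to0$, condition \eqref{initial} holds and Theorem \ref{main}
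applies.
\end{proof}

In particular, whenever a mild solution is a distributional solution in
$L^1(Q)\cap L^\infty(Q)$, it is the only one in that class with its initial value.
For the existence of such solutions, which we do not address, see
\cite[Section 3.1]{BLR}.

\begin{remark}
The function $h$ dominates the functional used in \cite{BLR}, for all
$\varepsilon>0$ at once. Indeed, $v=(\varepsilon-L)^{-1}z_\delta$ satisfies
$(a\nabla v,\nabla v)_2\leqslant(v,z_\delta)_2$, and so
\[
(v,z_\delta)_2=-(\nabla v,J)_2\leqslant(v,z_\delta)_2^{1/2}h^{1/2}.
\]
One could shorten the proof in \cite{BLR} by fixing $\varepsilon=1$, as in the
$H^{-1}$ estimate of \cite{BR21}. That would still require the resolvent of $L$ and
its mapping properties. Working with $J$ removes the elliptic problem altogether.
\end{remark}

A weighted version of $h$ gives a stronger result, proved in the Appendix.

\begin{theorem}\label{bounded}
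Theorem \ref{main} holds without the assumption $u_1-u_2\in L^2(Q)$, and
Corollary \ref{cor} holds with $L^\infty(Q)$ in place of $L^1(Q)\cap L^\infty(Q)$.
\end{theorem}

\section{Linearized uniqueness and the corresponding McKean-Vlasov SDEs}
Freezing $u$ in the coefficients of \eqref{nfpe} gives the linear equation
\begin{equation}\label{linear}
\nu_t-\sum_{i,j=1}^d D^2_{ij}\big(a_{ij}(x)\Phi(x,u)\nu\big)
+\dv\big(b(x,u)\nu\big)=0\quad\text{in }Q.
\end{equation}
Its distributional solutions are defined as in Section 2. The next result contains
\cite[Theorem 4.1 and Corollary 4.1]{BLR}.

\begin{theorem}[Linearized uniqueness]\label{lin}
Under Hypothesis {\rm(I)}, let $u\in L^\infty(Q)$, and let
$\nu_1,\nu_2\in L^1(Q)\cap L^\infty(Q)$ be distributional solutions to \eqref{linear}
in $Q$. If they satisfy \eqref{initial} in place of $u_1,u_2$, or if they have the
same initial value, then $\nu_1=\nu_2$ a.e.\ in $Q$.
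\end{theorem}
\begin{proof}
Choose $N>0$ with $|u|\leqslant N$ a.e. By (i), and by (iv) with $r_2=0$, there is
$M>0$ such that
\[
0\leqslant\Phi(x,r)\leqslant M,\qquad|b(x,r)|\leqslant\alpha_N\Phi(x,r)
\]
for $0<|r|\leqslant N$. These bounds extend to $r=0$ by continuity. Hence
\[
z=\nu_1-\nu_2,\qquad w=\Phi(x,u)z,\qquad\zeta=b(x,u)z
\]
satisfy \eqref{structure}. They satisfy \eqref{integrated} as well: the constant of
integration vanishes by \eqref{initial}, or by the computation in Corollary
\ref{cor}. The rest of the proof of Theorem \ref{main} used only \eqref{structure},
\eqref{integrated}, (ii) and $z\in L^2(Q)$. So $z=0$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{BLR}, weak uniqueness for \eqref{sde} among solutions with
bounded densities is deduced from nonlinear and linearized uniqueness by means of
\cite[Lemma 2.12]{T}. Corollary \ref{cor} and Theorem \ref{lin} supply both analytic
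inputs. We do not change the probabilistic part of that argument.
\end{remark}

\section*{Appendix}
\noindent\textbf{Proof of Theorem \ref{bounded}.}
We keep the notation of Section 3. The functions $z,w,\zeta$ are bounded, and
\eqref{structure}--\eqref{pointwise} remain valid because their proofs are local in
$x$. For fixed $\delta$, the functions $q$, $J$, $w_\delta$ and their spatial
derivatives are bounded on $Q$.

Let $\rho(x)=e^{-|x|}$, and let $(\cdot,\cdot)_\rho$ and $|\cdot|_\rho$ be the inner
product and norm of $L^2(\rho\,dx)$. The function $h=(a^{-1}J,J)_\rho$ is Lipschitz
in $t$ and satisfies \eqref{derivative} with this inner product. Since
$\rho\in W^{1,1}(\R^d)$ and $\nabla\rho=-\rho\,x/|x|$, integration by parts now gives
\[
h'=-2(z_\delta,w_\delta)_\rho+2(a^{-1}J,\widetilde R)_\rho,\qquad
\widetilde R=R+w_\delta\,a\frac{x}{|x|}.
\]
By \eqref{pointwise}, $|\widetilde R|\leqslant\ell^\delta*|w|$, where
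$\ell=k+(\sup_x\|a(x)\|)\,\theta$. The kernel $\ell^\delta$ is supported in the unit
ball, and $\rho(x)\leqslant e\rho(x-y)$ for $|y|\leqslant1$. So the Cauchy-Schwarz
inequality yields
\[
|\widetilde R(t)|_\rho^2
\leqslant|\ell|_1\iint\ell^\delta(y)\,w(t,x-y)^2\rho(x)\,dy\,dx
\leqslant e\,|\ell|_1^2\,|w(t)|_\rho^2 .
\]
As in Claim \ref{c2}, we obtain \eqref{energy} in $L^2(\rho\,dx)$, with
$C^2=e|\ell|_1^2$. As $\delta\to0$, we have $z_\delta w_\delta\to zw$ boundedly and
a.e.\ in $Q$. For $\lambda=MC^2/\gamma$, dominated convergence and \eqref{structure}
therefore give
\[
\frac2M\int_0^Te^{-\lambda t}|w|_\rho^2\,dt
\leqslant\frac1M\int_0^Te^{-\lambda t}|w|_\rho^2\,dt<\infty.
\]
Thus $w=0$ and $\zeta=0$, and $z=0$ follows from \eqref{div}. The derivation of
\eqref{initial} in Corollary \ref{cor} did not use integrability over $Q$, so the
second assertion follows too.\hfill$\square$

\begin{thebibliography}{99}
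\bibitem{AWZ} T.~Arbogast, M.F.~Wheeler, N.-Y.~Zhang, A nonlinear mixed finite
element method for a degenerate parabolic equation arising in flow in porous media,
\emph{SIAM J. Numer. Anal.} 33 (1996), 1669--1687.

\bibitem{BLR} V.~Barbu, Y.~Li, M.~R\"ockner, Uniqueness for nonlinear Fokker-Planck
equations with general diffusion terms and their associated nonlinear Markov
processes, arXiv:2607.15903 (2026).

\bibitem{BR20} V.~Barbu, M.~R\"ockner, From nonlinear Fokker-Planck equations to
solutions of distribution dependent SDE, \emph{Ann. Probab.} 48 (2020), 1902--1920.

\bibitem{BR21} V.~Barbu, M.~R\"ockner, Uniqueness for nonlinear Fokker-Planck
equations and weak uniqueness for McKean-Vlasov SDEs, \emph{Stoch. Partial Differ.
Equ. Anal. Comput.} 9 (2021), 702--713; arXiv:1909.04464.

\bibitem{BR23} V.~Barbu, M.~R\"ockner, Uniqueness for nonlinear Fokker-Planck
equations and for McKean-Vlasov SDEs: the degenerate case, \emph{J. Funct. Anal.}
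285 (2023), 109980; arXiv:2203.00122.

\bibitem{BeR} N.~Belaribi, F.~Russo, Uniqueness for Fokker-Planck equations with
measurable coefficients and applications to the fast diffusion equation,
\emph{Electron. J. Probab.} 17 (2012); arXiv:1111.6458.

\bibitem{BRR} P.~Blanchard, M.~R\"ockner, F.~Russo, Probabilistic representation for
solutions of an irregular porous media type equation, \emph{Ann. Probab.} 38 (2010),
1870--1900; arXiv:0805.2383.

\bibitem{BC} H.~Brezis, M.G.~Crandall, Uniqueness of solutions of the initial-value
problem for $u_t-\Delta\varphi(u)=0$, \emph{J. Math. Pures Appl.} 58 (1979), 153--163.

\bibitem{F} K.O.~Friedrichs, The identity of weak and strong extensions of
differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{RPK} F.A.~Radu, I.S.~Pop, P.~Knabner, Error estimates for a mixed finite
element discretization of some degenerate parabolic equations, \emph{Numer. Math.}
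109 (2008), 285--311.

\bibitem{T} D.~Trevisan, Well-posedness of multidimensional diffusion processes with
weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016), paper
no.~22.

\bibitem{V} J.L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory},
Oxford University Press, 2007.
\end{thebibliography}
\end{document}
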